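\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Mo}{\mathring{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
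\newcommand{\nm}[1]{\left\Vert #1\right\Vert}
\newcommand{\BV}{\widehat{B}_{3,V}^{1/3}}

\title{Orthonormal frames, second differences, and Onsager's conjecture\\
on manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huynh \cite{Huy20} proved energy conservation for weak Euler solutions on a compact
Riemannian manifold with boundary, assuming that the velocity lies in the critical space
$L_t^3\BV$ and that the energy flux decays on boundary strips. His proof rests on a
microlocal construction of the Hodge-Neumann heat kernel. We give a short proof of the same
theorem with no heat kernel and no estimate on the heat flow beyond the $L^2$ spectral
theorem. A time average of the heat flow turns the hypothesis into a bound on increments.
Ordinary convolution, applied in an orthonormal frame and in volume-preserving coordinates,
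then gives the local energy balance.
\end{abstract}

\tableofcontents

\section{Introduction}

An ideal incompressible fluid with velocity $\V$ and pressure $\p$ obeys the Euler equation
\begin{equation}\label{eq:Euler}
\left\{\begin{array}{rll}
\partial_t\V+\Div(\V\otimes\V)&=-\grad\p&\text{ in }M\\
\Div\V&=0&\text{ in }M\\
\ip{\V}{\nu}&=0&\text{ on }\partial M.
\end{array}\right.
\end{equation}
Here $(M,g)$ is a compact smooth Riemannian manifold of dimension $n\geq2$, whose boundary is
smooth or empty, $\nu$ is the outward unit normal, and time runs over an open interval $I$.

The positive half of Onsager's conjecture predicts that one third of a derivative is enough
for the kinetic energy to be conserved. On flat spaces without boundary, this is the subject
of \cite{Eyi94,CET94,DR00,CCFS08,FW18}. Isett \cite{Ise18} showed that the exponent cannot be
lowered. Euclidean domains were treated in \cite{BT18,DN18,BTW19,NN19,BGSTW19}, where it
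emerged that interior regularity suffices, provided the energy flux dies out at the boundary.

On closed manifolds, Isett and Oh \cite{IO16} replaced convolution by the Hodge heat flow,
and used that flow both to define the Besov spaces and to regularize the equation. Huynh
carried their method to manifolds with boundary, first for $B_{3,1}^{1/3}$ \cite{Huy19} and
then for the larger space $\BV$ \cite{Huy20}. Since $\BV$ controls only the interior, the
second result requires localizing the heat flow. Its proof uses the $L^p$ theory of the flow
and the heatable currents of \cite{Huy19}, a Duhamel formula for the nonlinear commutator, a
multiplier theorem, and local Bernstein estimates. The last of these come from a construction
of the heat kernel on a blown-up manifold with corners. We know of no other proof.

We avoid all of these tools by means of two observations. First, the heat flow is needed only
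to read the hypothesis. The Laplacian of its time average is a difference quotient, which is
exactly the quantity that the hypothesis controls. Second, the operator that regularizes the
equation need not commute with the divergence. It is enough that it be symmetric, and that the
commutator be bounded on $L^3$. Convolution has both properties once the coordinates and the
frame are suitably chosen. The one substantial result we quote is interior $L^q$ regularity
for the Laplacian, which \cite{Huy20} also uses, for the pressure.

The individual devices are classical. The cubic identity \eqref{eq:DR} is that of Duchon and
Robert \cite{DR00}, and \eqref{eq:Friedrichs} is the commutator of Friedrichs \cite{Fri44}.
The passage from second to first differences is Marchaud's \cite{Mar27}. Time averages of
semigroups are standard in approximation theory \cite{BB67}, and our coordinates are the
elementary local case of Moser's theorem \cite{Mos65}. The treatment of the pressure and the
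final boundary cutoff follow \cite{BTW19,BGSTW19}. Our contribution is to combine these devices
so that the curved problem costs little more than the flat one.

\subsection{Main result}

We use the setting of \cite{Huy20}. Write $\Mo$ for the interior of $M$, and put
\[
M_{>r}=\{\dist(\cdot,\partial M)>r\},\qquad
M_{[r/2,r]}=\{r/2\leq\dist(\cdot,\partial M)\leq r\}.
\]
If $\partial M=\emptyset$, these sets are $M$ and $\emptyset$. Near the boundary,
$\widetilde\nu=-\grad\dist(\cdot,\partial M)$ is the geodesic extension of $\nu$.

Let $\widetilde{\Delta_N}$ be the Hodge Laplacian on $L^2$ vector fields, with the absolute
Neumann boundary condition, and abbreviate $X^s=e^{s\widetilde{\Delta_N}}X$. The space
$L_t^3\BV\X$ consists of the vector fields $\V\in L^3(I\times M)$ such that
\begin{equation}\label{eq:hyp}
\forall r>0:\quad\nm{\V-\V^s}_{L^3(I\times M_{>r})}=o(s^{1/6})\quad\text{as }s\downarrow0.
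\end{equation}
A second description of this space is also used in \cite{Huy20}:
\begin{equation}\label{eq:hyp2}
\forall r>0:\quad\nm{\V^s}_{L_t^3W^{1,3}(M_{>r})}=o(s^{-1/3})\quad\text{as }s\downarrow0.
\end{equation}
We check in Lemma \ref{lem:second} that \eqref{eq:hyp2} implies \eqref{eq:hyp}, so either may
serve as the hypothesis below.

Let $\X_{00}$ denote the smooth vector fields with compact support in $\Mo$. Let
$\mathbb{P}L^3\X$ denote the $L^3$ closure of the smooth divergence-free fields tangent to
$\partial M$. A \textbf{weak solution} of \eqref{eq:Euler} is a pair $(\V,\p)$ such that
\begin{itemize}
\item $\V\in L^3(I,\mathbb{P}L^3\X)$, and $\p\in L^{3/2}(I,H^{-\beta}(M))$ for some integer
$\beta\geq0$;
\item for every $\mathcal{X}\in C_c^\infty(I,\X_{00})$,
\begin{equation}\label{eq:weak}
\iint_{I\times M}\ip{\V}{\partial_t\mathcal{X}}+\ip{\V}{\nabla_{\V}\mathcal{X}}
+\p\Div\mathcal{X}=0.
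\end{equation}
\end{itemize}
Such a pressure is a function in the interior (Lemma \ref{lem:pressure}), so it makes sense to
impose \textbf{strip decay}:
\begin{equation}\label{eq:strip}
\frac{1}{\vol(M_{[r/2,r]})}\iint_{I\times M_{[r/2,r]}}
\left|\left(\frac{|\V|^2}{2}+\p\right)\ip{\V}{\widetilde\nu}\right|
\xrightarrow{r\downarrow0}0.
\end{equation}
This condition is void when $\partial M=\emptyset$.

\begin{thm}[Huynh {\cite{Huy20}}]\label{thm:main}
Suppose that $(\V,\p)$ is a weak solution, that $\V\in L_t^3\BV\X$, and that
\eqref{eq:strip} holds. Then $t\mapsto\nm{\V(t)}_{L^2(M)}$ agrees with a constant almost
everywhere on $I$.
\end{thm}

The orientation assumed in \cite{Huy20} plays no role here. That paper also describes the heat
kernel and identifies $\BV$ with a VMO-type space on flat domains. We neither use nor reprove
those results.

\subsection{Outline of the paper}

Section \ref{sec:notation} fixes notation. In Section \ref{sec:Onsager} we state the two
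standard facts that we quote, introduce the mollifier, and prove Theorem \ref{thm:main}. The
hypothesis \eqref{eq:hyp} enters only through a bound on increments, Lemma
\ref{lem:increments}. Its proof does not involve the Euler equation, and is given in Appendix
\ref{sec:local} together with that of Lemma \ref{lem:second}.

\section{Common notation}\label{sec:notation}

\begin{itemize}
\item $A\lesssim B$ means $A\leq CB$. The constant may depend on $M$ and on fixed charts,
cutoffs and test functions, but not on $t$ or the small parameters.
\item $\ip{\cdot}{\cdot}$ is the metric, $\nabla$ the Levi-Civita connection, and
$\Delta=-(d\delta+\delta d)$ the Hodge Laplacian, acting on functions or vector fields in the
sense of distributions on $\Mo$. For a function $\phi$, $\nabla_X\phi=d\phi(X)$.
\item Integrals over $M$ use the Riemannian measure $\vol$.
\item In coordinates, $D$ is the Euclidean gradient in $x$, a repeated index $i$ is summed,
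and $\delta_hf(x)=f(x+h)-f(x)$. Functions compactly supported in a chart are extended by zero
to $\R^n$.
\item $\nm{\cdot}_3$ is the norm of $L^3(I\times\R^n)$.
\item $\rho\in C_c^\infty(B(0,1))$ is even with integral $1$, and
$\rho_\eps=\eps^{-n}\rho(\cdot/\eps)$. Convolution with $\rho_\eps$ acts in space only.
\end{itemize}

\section{Onsager's conjecture}\label{sec:Onsager}

\subsection{Summary of preliminaries}

The operator $\widetilde{\Delta_N}$ is self-adjoint and nonpositive on $L^2$, and it acts as
$\Delta$ in $\Mo$. Applying the spectral theorem to
$e^{b\lambda}-e^{a\lambda}=\lambda\int_a^be^{\sigma\lambda}\dd\sigma$ gives all that we need
about the heat flow. Note that $L^3(M)\subset L^2(M)$.

\begin{fact}[Heat flow]\label{fact:heat}
For a vector field $X\in L^2(M)$, the map $s\mapsto X^s$ is continuous from $[0,\infty)$ to
$L^2(M)$, with $X^0=X$, and
\[
X^b-X^a=\Delta\int_a^bX^\sigma\dd\sigma\quad\text{in }\Mo,\qquad0\leq a<b.
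\]
\end{fact}

The second fact is the usual consequence of the elliptic parametrix
\cite[Chapter 7, \S4]{TayII} and the $L^q$ bounds for pseudodifferential operators
\cite[Chapter 13, \S\S5--6]{TayIII}. It involves no boundary condition.

\begin{fact}[Interior regularity]\label{fact:elliptic}
Let $q\in(1,\infty)$ and $m,N\in\mathbb{Z}$. Let $\zeta,\zeta_1\in C_c^\infty(\Mo)$, with
$\zeta_1=1$ near $\supp\zeta$. If $u$ is a distributional function or vector field on $\Mo$,
then
\[
\nm{\zeta u}_{W^{m+2,q}}\lesssim\nm{\zeta_1\Delta u}_{W^{m,q}}+\nm{\zeta_1u}_{W^{-N,q}}
\]
whenever the right side is finite.
\end{fact}

The only property of $\mathbb{P}L^3\X$ that we use is that its elements are divergence-free
as distributions on $\Mo$.

\begin{lem}[Pressure]\label{lem:pressure}
If $(\V,\p)$ is a weak solution, then $\zeta\p\in L^{3/2}(I\times M)$ for each
$\zeta\in C_c^\infty(\Mo)$.
\end{lem}

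\begin{proof}
Take $\mathcal{X}=\eta(t)\grad\varphi$ in \eqref{eq:weak}, with $\eta\in C_c^\infty(I)$ and
$\varphi\in C_c^\infty(\Mo)$. The first term vanishes because $\Div\V=0$. Hence
$\Delta\p=-\Div\Div(\V\otimes\V)$ in $\Mo$ for a.e.\ $t$. Locally
$H^{-\beta}\subset W^{-\beta,3/2}$, so Fact \ref{fact:elliptic} with $q=3/2$, $m=-2$ and
$N=\beta$ gives
\[
\nm{\zeta\p(t)}_{L^{3/2}}\lesssim\nm{\V(t)}_{L^3}^2+\nm{\p(t)}_{H^{-\beta}}.
\]
The right side belongs to $L^{3/2}(I)$.
\end{proof}

\subsection{Mollifying in a frame}

\begin{defn}
An \textbf{adapted chart} is a coordinate patch $\Omega\subset\Mo$ in whose coordinates
$\vol=\mathrm{d}x$, together with a smooth orthonormal frame $e_1,\dots,e_n$ on $\Omega$. We
identify $\Omega$ with an open subset of $\R^n$.
\end{defn}

Every interior point lies in an adapted chart. Start with coordinates $y=(y^1,y')$ on a cube
centered at $0$, in which $\vol=\mu(y)\dd y$, and set
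\[
x^1=\int_0^{y^1}\mu(z,y')\dd z,\qquad x'=y'.
\]
This map is injective and has Jacobian $\mu>0$, so $\vol=\mathrm{d}x$. The Gram--Schmidt
process supplies the frame.

In an adapted chart, the divergence and the $L^2$ pairing both take their Euclidean form:
\[
\Div X=\partial_iX^i,\qquad
\int_\Omega\ip{X}{Y}=\sum_a\int\ip{X}{e_a}\ip{Y}{e_a}\dd x.
\]
The first formula uses coordinate components, and the second uses frame components. We mollify
the latter. For $X$ compactly supported in $\Omega$ and $\eps$ small, define
\[
J_\eps X=\sum_a\big(\rho_\eps*\ip{X}{e_a}\big)\,e_a.
\]

\subsection{Besov spaces}

The next lemma is proved in Appendix \ref{sec:local}. It applies to localized components of
$\V$ of either kind.

\begin{lem}[Increments]\label{lem:increments}
Let $\V\in L_t^3\BV\X$, let $\Omega$ be an adapted chart, and let $Z(t,x)$ be a smooth vector
field with compact support in $I\times\Omega$. Then $f=\ip{\V}{Z}$ satisfies
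\[
\nm{\delta_hf}_3=o(|h|^{1/3})\quad\text{as }h\to0.
\]
\end{lem}

\subsection{Proof of Onsager's conjecture}

Throughout this subsection, $(\V,\p)$ is a weak solution with $\V\in L_t^3\BV\X$. We first
state the two limits on which the argument depends, and prove them after the theorem.

\begin{lem}[Commutator estimates]\label{lem:comm}
Let $\Omega$ be an adapted chart, $\phi\in C_c^\infty(I\times\Omega)$ and $\W=\phi\V$. Then,
as $\eps\downarrow0$,
\begin{align}
\Div J_\eps\W&\rightharpoonup\nabla_\V\phi\quad\text{weakly in }L^3(I\times\Omega),
\label{eq:comm1}\\
\iint\ip{\W}{\nabla_\V J_\eps\W}&\to0.\label{eq:comm2}
\end{align}
\end{lem}

\begin{thm}[Local energy balance]\label{thm:local}
For every $\psi\in C_c^\infty(I\times\Mo)$,
\begin{equation}\label{eq:local}
\iint_{I\times M}\frac{|\V|^2}{2}\,\partial_t\psi
+\left(\frac{|\V|^2}{2}+\p\right)\nabla_\V\psi=0.
\end{equation}
\end{thm}

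\begin{proof}
By a partition of unity, we may assume that $\psi\in C_c^\infty(I\times\Omega)$ for an adapted
chart $\Omega$. If $\psi_1\in C_c^\infty(I\times\Omega)$ equals $1$ on $\supp\psi$, then
$4\psi=(\psi+\psi_1)^2-(\psi-\psi_1)^2$. So it is enough to treat $\psi=\phi^2$, where
$\phi\in C_c^\infty(I\times\Omega)$.

Put $\W=\phi\V$ and $w_a=\ip{\W}{e_a}$. For a smooth vector field $\Y(t,x)$, the choice
$\mathcal{X}=\phi\Y$ in \eqref{eq:weak} gives
\begin{equation}\label{eq:tested}
\iint\ip{\W}{\partial_t\Y}+\ip{\W}{\nabla_\V\Y}+\phi\p\Div\Y
+(\partial_t\phi+\nabla_\V\phi)\ip{\V}{\Y}+\p\nabla_\Y\phi=0.
\end{equation}
Let $\theta_\tau$ be an even mollifier in time, and take $\Y=\theta_\tau*_tJ_\eps\W$. The
first term of \eqref{eq:tested} becomes
\[
\sum_a\iint w_a\,(\kappa*_{t,x}w_a)\dd x\dd t,\qquad
\kappa(t,x)=\theta_\tau'(t)\rho_\eps(x).
\]
This is zero, since $\kappa$ is odd on $\R^{1+n}$. As $\tau\downarrow0$ we have
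$\Y\to J_\eps\W$ in $L_t^3W^{1,3}$, while $\V\in L^3$ and $\p\in L^{3/2}$ on $\supp\phi$.
Therefore \eqref{eq:tested} holds for $\Y=J_\eps\W$ with the first term deleted.

Now let $\eps\downarrow0$. The second term tends to $0$ by \eqref{eq:comm2}. The third tends
to $\iint\phi\p\nabla_\V\phi$ by \eqref{eq:comm1}. In the last two we use $J_\eps\W\to\phi\V$
in $L^3$. The result is
\[
\iint|\V|^2\phi\,\partial_t\phi+\left(|\V|^2+2\p\right)\phi\nabla_\V\phi=0,
\]
which is \eqref{eq:local} for $\psi=\phi^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a smooth $\chi:\R\to[0,1]$ that vanishes on $(-\infty,\frac12]$ and equals $1$ on
$[1,\infty)$. For small $r$, let $\chi_r=\chi(\dist(\cdot,\partial M)/r)\in C_c^\infty(\Mo)$.
(If $\partial M=\emptyset$, let $\chi_r=1$.) Then $\nabla_\V\chi_r$ is supported in
$M_{[r/2,r]}$, where $|\nabla_\V\chi_r|\lesssim r^{-1}|\ip{\V}{\widetilde\nu}|$. For
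$\eta\in C_c^\infty(I)$, the choice $\psi=\eta\chi_r$ in \eqref{eq:local} yields
\[
\left|\iint_{I\times M}\eta'\chi_r\frac{|\V|^2}{2}\right|
\lesssim\frac1r\iint_{I\times M_{[r/2,r]}}
\left|\left(\frac{|\V|^2}{2}+\p\right)\ip{\V}{\widetilde\nu}\right|.
\]
Since $\vol(M_{[r/2,r]})\lesssim r$, the right side tends to $0$ by \eqref{eq:strip}.
Dominated convergence on the left gives $\int_I\eta'(t)\nm{\V(t)}_{L^2(M)}^2\dd t=0$. Thus the
locally integrable function $\nm{\V(t)}_{L^2(M)}^2$ has distributional derivative zero on $I$.
\end{proof}

It remains to establish the two limits.

\begin{proof}[Proof of Lemma \ref{lem:comm}]
Write $\W=\sum_aw_ae_a$. For small $\eps$, everything below takes place in a fixed compact
subset of $I\times\Omega$.

\emph{The divergence.} We have $\Div\W=\nabla_\V\phi\in L^3$, and also
$\Div\W=\sum_a\partial_i(e_a^iw_a)$. Hence
\begin{equation}\label{eq:Friedrichs}
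\Div J_\eps\W-\rho_\eps*\Div\W=\sum_a(\rho_\eps*w_a)\Div e_a
+\sum_a\int\partial_i\rho_\eps(h)\big(e_a^i(x)-e_a^i(x-h)\big)w_a(x-h)\dd h.
\end{equation}
The frame is smooth and $\int|h||D\rho_\eps(h)|\dd h\lesssim1$, so the right side is bounded
in $L^3$ uniformly in $\eps$. Thus $\Div J_\eps\W$ is bounded in $L^3$. It converges to
$\Div\W$ as a distribution, and \eqref{eq:comm1} follows.

\emph{The nonlinear term.} Choose $\zeta\in C_c^\infty(I\times\Omega)$ equal to $1$ near
$\supp\phi$, and let $u=(\zeta\V^1,\dots,\zeta\V^n)$ be the coordinate components of
$\zeta\V$. The Leibniz rule gives
\begin{equation}\label{eq:Leibniz}
\ip{\W}{\nabla_\V J_\eps\W}=\sum_aw_a\,u\cdot D(\rho_\eps*w_a)
+\sum_{a,b}(\rho_\eps*w_a)\,w_b\ip{\nabla_\V e_a}{e_b}.
\end{equation}
The last sum converges in $L^1$ to $\sum_{a,b}w_aw_b\ip{\nabla_\V e_a}{e_b}$. This vanishes,
because orthonormality makes $\ip{\nabla_\V e_a}{e_b}$ antisymmetric in $a$ and $b$.

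For the first sum, fix $w=w_a$ and a time outside a null set. Consider the symmetric kernel
\[
k(x,y)=D\rho_\eps(x-y)\cdot\big(u(x)-u(y)\big).
\]
For small $\eps$ and $x\in\supp w$, incompressibility gives
$\int k(x,y)\dd y=-(\rho_\eps*\partial_iu^i)(x)=0$. So the squares drop out when we expand
$(w(x)-w(y))^2$, and
\[
\iint k(x,y)\big(w(x)-w(y)\big)^2\dd x\dd y=-2\iint k(x,y)w(x)w(y)\dd x\dd y
=-4\int w\,u\cdot D(\rho_\eps*w)\dd x.
\]
The last step uses that $D\rho_\eps$ is odd. All the integrals converge absolutely, as
$u,w\in L^3$. Setting $x=y+h$ on the left, we obtain
\begin{equation}\label{eq:DR}
\int w\,u\cdot D(\rho_\eps*w)\dd x
=-\frac14\iint D\rho_\eps(h)\cdot\delta_hu(y)\,\big(\delta_hw(y)\big)^2\dd y\dd h.
\end{equation}
Lemma \ref{lem:increments} applies to $w=\ip{\V}{\phi e_a}$ and to
$u^i=\ip{\V}{\zeta\grad x^i}$. Integrating \eqref{eq:DR} in time and using H\"older's
inequality, we find
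\[
\left|\iint w\,u\cdot D(\rho_\eps*w)\dd x\dd t\right|
\lesssim\frac1\eps\sup_{|h|\leq\eps}\nm{\delta_hu}_3\nm{\delta_hw}_3^2
\xrightarrow{\eps\downarrow0}0.
\]
Together with \eqref{eq:Leibniz}, this proves \eqref{eq:comm2}.
\end{proof}

\appendix

\section{Local analysis}\label{sec:local}

Only Facts \ref{fact:heat} and \ref{fact:elliptic} are used in this appendix.

\begin{proof}[Proof of Lemma \ref{lem:increments}]
Choose $\zeta,\zeta_1$ as in Fact \ref{fact:elliptic} with $\zeta Z=Z$, and $r>0$ with
$\supp\zeta_1\subset M_{>r}$. Consider the time average of the heat flow,
\[
\A_s=\frac1s\int_0^s\V^\sigma\dd\sigma.
\]
By Fact \ref{fact:heat}, $\Delta\A_s=(\V^s-\V)/s$. So \eqref{eq:hyp} and Minkowski's
inequality give
\[
\nm{\V-\A_s}_{L^3(I\times M_{>r})}=o(s^{1/6}),\qquad
\nm{\Delta\A_s}_{L^3(I\times M_{>r})}=o(s^{-5/6}).
\]
In particular $\A_s$ stays bounded in $L^3(I\times M_{>r})$ as $s\downarrow0$. Applying Fact
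\ref{fact:elliptic} at a.e.\ time, with $q=3$ and $m=N=0$, we get
$\nm{\zeta\A_s}_{L_t^3W^{2,3}}=o(s^{-5/6})$. Hence $f_s=\ip{\A_s}{Z}$ satisfies
\[
\nm{f-f_s}_3=o(s^{1/6}),\qquad\nm{D^2f_s}_3=o(s^{-5/6}).
\]
With $s=|h|^2$, this bounds the second difference $\delta_h^2=\delta_h\delta_h$:
\[
\nm{\delta_h^2f}_3\leq4\nm{f-f_s}_3+|h|^2\nm{D^2f_s}_3=o(|h|^{1/3}).
\]
We also have $\nm{\delta_h^2f}_3\leq4\nm{f}_3$. So
$\omega(h)=|h|^{-1/3}\nm{\delta_h^2f}_3$ is bounded on $\R^n\setminus\{0\}$ and tends to $0$
at the origin.

Now iterate the identity $\delta_h=\frac12\delta_{2h}-\frac12\delta_h^2$. After $N$ steps,
\[
\delta_hf=2^{-N}\delta_{2^Nh}f-\sum_{j=0}^{N-1}2^{-j-1}\delta_{2^jh}^2f.
\]
The first term on the right has norm at most $2^{1-N}\nm{f}_3$. Letting $N\to\infty$ gives
\[
|h|^{-1/3}\nm{\delta_hf}_3\leq\frac12\sum_{j=0}^\infty2^{-2j/3}\,\omega(2^jh),
\]
and the sum tends to $0$ as $h\to0$ by dominated convergence.
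\end{proof}

This completes the proof of Theorem \ref{thm:main}. The last lemma is needed only if one
prefers to define $L_t^3\BV\X$ by \eqref{eq:hyp2}.

\begin{lem}[The second definition]\label{lem:second}
For a vector field $\V\in L^3(I\times M)$, condition \eqref{eq:hyp2} implies \eqref{eq:hyp}.
\end{lem}

\begin{proof}
By a partition of unity, it suffices to show that $\nm{\ip{\V^s-\V}{Z}}_3=o(s^{1/6})$ for each
$Z\in\X_{00}$ supported in an adapted chart. Take $r>0$ with $\supp Z\subset M_{>r}$, and use
Fact \ref{fact:heat} to write
\[
F_s:=\ip{\V^s-\V^{s/2}}{Z}=\ip{\Delta\int_{s/2}^s\V^\sigma\dd\sigma}{Z}.
\]
The operator $X\mapsto\ip{\Delta X}{Z}$ is bounded from $W^{1,3}(M_{>r})$ to
$W^{-1,3}(\R^n)$. Applying \eqref{eq:hyp2} to the two expressions for $F_s$ therefore gives
\[
\nm{F_s}_{L_t^3W^{1,3}}=o(s^{-1/3}),\qquad\nm{F_s}_{L_t^3W^{-1,3}}=o(s^{2/3}).
\]
With $\eps=\sqrt s\leq1$, it follows that
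\[
\nm{F_s}_3\leq\nm{F_s-\rho_\eps*F_s}_3+\nm{\rho_\eps*F_s}_3
\lesssim\eps\nm{F_s}_{L_t^3W^{1,3}}+\eps^{-1}\nm{F_s}_{L_t^3W^{-1,3}}=o(s^{1/6}).
\]
Finally, $\ip{\V^s-\V}{Z}=\sum_{j\geq0}F_{2^{-j}s}$ in $L^2(\R^n)$ for a.e.\ $t$, by Fact
\ref{fact:heat}. Summing the geometric series of bounds finishes the proof.
\end{proof}

\end{document}
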